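\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\R}{\mathbb R}\newcommand{\E}{\mathbb E}\newcommand{\II}{\mathbb I}
\newcommand{\C}{\mathscr C}\newcommand{\B}{\mathscr B}
\newcommand{\D}{\mathscr D}\newcommand{\A}{\mathscr A}
\newcommand{\Ric}{\mathrm{Ric}}\newcommand{\Var}{\mathrm{Var}}
\newcommand{\e}{\mathrm e}\newcommand{\dd}{\,\mathrm d}
\newcommand{\pp}{\partial}\newcommand{\nn}{\nabla}\newcommand{\vv}{\varepsilon}

\title{\bf Sharp Local Log-Harnack and Gradient Inequalities for Pointwise Lower Bounds of Curvature and Second Fundamental Form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Maximum principles are used to derive local log-Harnack, $L^2$-gradient and Harnack type inequalities for possibly explosive diffusion semigroups on a complete manifold whose boundary need not be convex. Each inequality is equivalent to arbitrary continuous lower bounds on the curvature and the second fundamental form. These bounds enter pointwise, through a Fisher--KPP differential inequality. The gradient estimate is optimal at all times and all points in an example with non-constant curvature, and the log-Harnack inequality has the optimal behaviour at small and at large distances. An explicit version, with a constant that stays bounded for large time, is also given. This improves a theorem of Arnaudon, Thalmaier and Wang.
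\end{abstract}

\noindent AMS subject Classification: 58J65, 58J35, 60J60.\\
Keywords: Log-Harnack inequality, gradient estimate, non-convex boundary, Fisher--KPP equation.

\section{Introduction}

Throughout, $M$ is a complete connected Riemannian manifold of dimension $d$, with distance $\rho$ and a smooth, possibly empty, boundary $\pp M$. We write $N$ for the inward unit normal and $\II(v,v)=-\langle\nn_vN,v\rangle$ for the second fundamental form. Given a $C^1$ vector field $Z$, let $X_t$ be the reflecting diffusion with generator $L=\Delta+Z$ and life time $\zeta$. For $f\in\B_b(M)$ set
$$P_tf(x)=\E^x[f(X_t)1_{\{t<\zeta\}}],\qquad \Var_tf=P_tf^2-(P_tf)^2,$$
and, when $f>0$,
$$\D_tf(x,y)=P_t\log f(y)-\log\{P_tf(x)+1-P_t1(x)\}.$$
For $K\in C(M)$ and $\sigma\in C(\pp M)$ we study the condition
\begin{equation}\label{C}
\Ric_Z:=\Ric-\nn Z\ge-K\ \text{ on }M,\qquad \II\ge-\sigma\ \text{ on }\pp M.
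\end{equation}

In the case $\sigma=0$, Arnaudon, Thalmaier and Wang \cite{ATW} characterized \eqref{C} by a local $L^2$-gradient estimate and by the log-Harnack inequality
\begin{equation}\label{old}
\D_Tf(x,y)\le\frac{\rho(x,y)^2}2\Big(\frac k{1-\e^{-2kT}}+\frac{c^2(\e^{2kT}-1)}{2k\,\psi(y)^4}\Big).
\end{equation}
Here $\psi$ is a cut-off function on a bounded domain $D\ni y$, $c=\sup_D\{5|\nn\psi|^2-\psi L\psi\}$, and $k$ is the supremum of $K$ over the $\rho(x,y)$-neighbourhood of $D$. The constant involves $K$ only through a supremum, and it is unbounded as $T\to\infty$ when $k\ge0$ and $c>0$. Our aim is to allow any $\sigma$, to let $K$ and $\sigma$ enter pointwise, and to reach optimal constants.

To this end we use reference functions of space and time. Let $\C_T$ be the class of compactly supported continuous functions $\phi:[0,T]\times M\to[0,\infty)$ with $\phi(0,\cdot)=0$ which, on $\{\phi>0\}$, are $C^{1,2}$, have bounded gradient, and satisfy
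\begin{equation}\label{R}
\phi(\pp_t-L)\phi+3|\nn\phi|^2+K\phi^2\le1,\qquad N\phi\ge\sigma\phi\ \text{ on }\pp M.
\end{equation}
In terms of $u=\phi^{-2}$, this is the Fisher--KPP inequality
\begin{equation}\label{KPP}
\pp_tu\ge Lu+2Ku-2u^2,\qquad Nu+2\sigma u\le0\ \text{ on }\pp M.
\end{equation}
Sums of positive solutions of \eqref{KPP} are again solutions. So, if $\phi_1,\dots,\phi_j>0$ satisfy \eqref{R} on some open set, so does
\begin{equation}\label{sum}
\phi=\Big(\sum_i\phi_i^{-2}\Big)^{-1/2},\qquad\text{and}\quad|\nn\phi|\le\sum_i\Big(\frac\phi{\phi_i}\Big)^3|\nn\phi_i|\le\max_i|\nn\phi_i|.
\end{equation}
For $\phi\in\C_T$ put $\rho_\phi(x,y)=\inf_\gamma\int|\dot\gamma|/\phi(T,\gamma)$, where $\gamma$ runs over the curves from $x$ to $y$ in $\{\phi(T,\cdot)>0\}$ and $\inf\emptyset=\infty$. Finally, for $\Lambda\ge0$ let $m=2\vee\Lambda^2$ and define $H_\Lambda$ by
$$H_\Lambda''=n(H_\Lambda'),\qquad H_\Lambda(0)=H'_\Lambda(0)=0,\qquad n(s):=\big(1+(2\Lambda s)^{1/m}\big)^m.$$
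Then $H_0(r)=r^2/2$. By convexity, $n(s)\le\theta^{1-m}+Bs$ for $\theta\in(0,1)$ and $B=2\Lambda(1-\theta)^{1-m}$. Hence, for $\Lambda>0$,
$$H_\Lambda(r)\le\theta^{1-m}\,\frac{\e^{Br}-1-Br}{B^2}.$$
Since also $n(s)\ge1+2\Lambda s$, we have $H_\Lambda(r)\sim r^2/2$ as $r\to0$ and $\log H_\Lambda(r)\sim2\Lambda r$ as $r\to\infty$.

\begin{thm}\label{T1}
For any $K\in C(M)$ and $\sigma\in C(\pp M)$, the four assertions below are equivalent. In $(2)$--$(4)$, $T>0$, $\phi\in\C_T$, $x,y\in M$ and $f\in\B_b(M)$ are arbitrary.
\begin{enumerate}
\item[$(1)$] Condition \eqref{C} holds.
\item[$(2)$] If $f>0$ and $\Lambda\ge\sup_{\{\phi>0\}}|\nn\phi|$, then
$$P_T\log f(y)\le\log\{P_Tf(x)+1-P_T1(x)\}+H_\Lambda(\rho_\phi(x,y)).$$
\item[$(3)$] $\phi(T,x)^2\,|\nn P_Tf|^2(x)\le P_Tf^2(x)-(P_Tf)^2(x)$.
\item[$(4)$] If $\rho_\phi(x,y)<\pi$, then
$$|P_Tf(y)-P_Tf(x)|\le\Big(\sqrt{\Var_Tf(x)}+\sqrt{\Var_Tf(y)}\Big)\tan\frac{\rho_\phi(x,y)}2.$$
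\end{enumerate}
\end{thm}

\paragraph{Remark} (i) For non-convex boundaries, equivalent inequalities on compact manifolds are given in \cite{WDM}, and log-Harnack inequalities under global geometric assumptions in \cite{W10,W14}. Variable lower bounds are treated in \cite{ERST,CL} under global integrability or growth conditions, and they are characterized in \cite{WW} by localized inequalities on path space. Theorem \ref{T1} concerns $P_T$ itself and needs no global condition.

(ii) Let $\psi\in C_0^\infty(M)$ satisfy $0\le\psi\le1$ and $N\psi\ge\sigma\psi$. Such a $\psi$ can be chosen positive on any given compact set. If $c>0$ is an upper bound for $3|\nn\psi|^2-\psi L\psi+K\psi^2$, then $\psi\sqrt{(1-\e^{-2ct})/c}$ belongs to $\C_T$. Constants of this type, including the coefficient $3$, originate in the localized Bismut formula of Thalmaier and Wang \cite{TW}. The Feynman--Kac constant in \cite[Theorem 1.1(7)]{WDM} is another solution of \eqref{KPP}. Equations like \eqref{KPP} with infinite data are also known from stochastic control \cite{S}.

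(iii) Unlike the Harnack type statement in \cite{ATW}, assertion (4) does not require $P_T1=1$. It is formulated for functions of both signs, which are needed to recover (3).

(iv) By the next result, (3) cannot be improved, and so (by Section 2.2) neither can the behaviour of $H_\Lambda$ at $0$. The result also shows that the natural guess $\rho_\phi^2/2$ in (2) is false and that the rate $2\Lambda$ is exact. We do not determine the optimal function at intermediate distances.

\begin{prp}\label{P}
\begin{enumerate}
\item[$(1)$] Let $M=\R$, $Z=2\tanh x$ $($the Bene\v s drift$)$ and $K=2\cosh^{-2}x$. For all $T>0$ and $x\in\R$,
$$\sup_{f}\frac{|\nn P_Tf|^2(x)}{\Var_Tf(x)}=\inf_{\phi\in\C_T}\frac1{\phi(T,x)^2}=\frac1{2T}+\frac1{\cosh^2x}.$$
Theorem $\ref{T1}(3)$ fails here if the coefficient $3$ in \eqref{R} is replaced by a smaller number.
\item[$(2)$] Let $\Lambda>0$. If an increasing function $H$ can replace $H_\Lambda$ in Theorem $\ref{T1}(2)$ whenever \eqref{C} holds, then $\liminf_{r\to\infty}r^{-1}\log H(r)\ge2\Lambda$.
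\end{enumerate}
\end{prp}

\begin{proof}
(1) Here $\Ric_Z=-K$. The law of $X_t$ is the mixture of the Gaussian laws $N(x\pm2t,2t)$ with weights $\e^{\pm x}/(2\cosh x)$. Put $u_0=\frac1{2t}+\cosh^{-2}x$. For $f(z)=z$ we get $(P_tf)'=2tu_0$ and $\Var_tf=4t^2u_0$. By truncation, the supremum is at least $u_0(T,x)$.

Direct differentiation shows that $u_0$ satisfies \eqref{KPP} with equality. The function $v_R=(14R^2+4R^3)(R^2-x^2)^{-2}$ satisfies $Lv_R\le2v_R^2$ on $(-R,R)$. As $K\le2u_0$, the sum $u_0+v_R$ satisfies \eqref{KPP}. Thus $\phi_R=(u_0+v_R)^{-1/2}$, extended by zero, lies in $\C_T$, and $\phi_R\to\phi_0:=u_0^{-1/2}$ locally in $C^2$ as $R\to\infty$. Theorem \ref{T1} now gives both equalities.

If the coefficient is less than $3$, then $\phi_0$ satisfies the modified inequality strictly on $(0,\infty)^2$, because $\nn\phi_0\ne0$ there. Take $0\le h\in C_0^\infty((0,\infty)^2)$ with $h(T,1)>0$. For small $\vv>0$ and all large $R$, the function $\phi_R+\vv h$ belongs to the modified class and exceeds $\phi_0$ at $(T,1)$. So it violates (3).

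(2) On $\R$, take a smooth $Z$ with $Z(z)=z$ for $z\le0$, $Z\ge0$ on $[0,1]$ and $Z=1$ on $[1,\infty)$. Let $K=Z'$. Choose a smooth convex $\phi_1$ on $[1,\infty)$ such that $\phi_1(1)=0$, $0<\phi_1'\le\Lambda$, $\phi_1'\le1/2$ on $\{\phi_1\le3\Lambda\}$, and $\phi'_1=\Lambda$ near infinity. The functions $\phi_1$, $\phi_2=(R-z)/\sqrt{R+3}$ and $\phi_3=\sqrt{2t}$ satisfy \eqref{R} for $1<z<R$. For large $R$, formula \eqref{sum} therefore defines $\phi\in\C_T$ with $|\nn\phi|\le\Lambda$. Given $x\ge3$, for large $R$ and $T$ we have
$$\rho_\phi(x,2)\le1+\int_2^x\frac{\dd z}{\phi_1(z)}\le\frac{\log x}\Lambda+C,$$
with $C$ independent of $x$.

Write $\dd X_t=Z(X_t)\dd t+\sqrt2\dd B_t$, $\xi_t=\sqrt2\int_0^t\e^{-a}\dd B_a$ and $I=(-\infty,-\e^T]$. Since $Z(z)-z$ is bounded above, $\e^{-T}X_T\le X_0+C+\xi_T$. Hence $P_T1_I(2)\ge c_0>0$ uniformly in $T\ge1$.

Now let $X_0=x$ and $s=\log x$. On $\{X_T\in I\}$, the last zero $t_0$ of $X$ before $T$ satisfies $\xi_T-\xi_{t_0}\le-1$. So either $X$ hits $0$ before time $s$, or $\sup_{t\ge s}|\xi_t-\xi_s|\ge1/2$. It follows that
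$$p:=P_T1_I(x)\le\e^{-x^2/(4s)}+2\exp(-\e^{2s}/8)\le3\e^{-x^2/(8\log x)}.$$
With $f=1+1_I/p$ we obtain
$$H\Big(\frac{\log x}\Lambda+C\Big)\ge\D_Tf(x,2)\ge\frac{c_0x^2}{8\log x}-\log6,$$
which proves the claim.
\end{proof}

We next give an explicit log-Harnack inequality that is quadratic in the distance. Let $D$ be a bounded open subset of $M$, which may meet $\pp M$, and let $\pp D$ be its topological boundary in $M$. Let $\psi\in C^2(\bar D)$ be positive in $D$ and zero on $\pp D$, with $N\psi\ge0$ on $D\cap\pp M$. For $k\in\R$, $b\ge0$ and $c>0$ such that
\begin{equation}\label{c}
c\ge\sup_D\{5|\nn\psi|^2-\psi L\psi+4b\psi|\nn\psi|\},
\end{equation}
define
$$\Theta(t,y)=\frac k2+\sqrt{\frac{k^2}4\coth^2(kt)+\frac{c^2}{\psi(y)^4}},\qquad t>0,\ y\in D.$$
Expressions in $k$ are understood as limits when $k=0$.

\begin{lem}\label{L0}
We have $2\Theta>k\vee0$, $N\Theta\le0$ and
$$\pp_t\Theta\ge L\Theta+4b|\nn\Theta|+2k\Theta-2\Theta^2.$$
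If $K\le k$ on $D$ and $\sigma\le0$ on $D\cap\pp M$, then $\Theta^{-1/2}$, extended by zero, belongs to $\C_T$.
\end{lem}

\begin{proof}
Put $\alpha=\frac k2\coth(kt)$, $v=c\psi^{-2}$ and $W=\sqrt{\alpha^2+v^2}$. Then $\alpha>|k|/2$, $\alpha'=k^2/2-2\alpha^2$ and $Nv\le0$. By \eqref{c}, $Lv^2+4b|\nn v^2|\le4v^3$. As $W$ is increasing and concave in $v^2$, we get $LW+4b|\nn W|\le2v^3/W$. Therefore, using $k^2\le4\alpha^2$,
\begin{align*}
W\{\pp_t\Theta-L\Theta-4b|\nn\Theta|-2k\Theta+2\Theta^2\}
&\ge2(W^3-\alpha^3-v^3)-\tfrac{k^2}2(W-\alpha)\\
&\ge2v^2(W-v)\ge0.
\end{align*}
Moreover, $\Theta\ge\big(1-\frac{|k|}{2\alpha(T)}\big)W$ for $t\le T$. So $\Theta\to\infty$ at $t=0$ and at $\pp D$, and $|\nn\Theta^{-1/2}|\le(v/\Theta)^{3/2}|\nn\psi|/\sqrt c$ is bounded.
\end{proof}

\begin{thm}\label{T2}
Assume \eqref{C}. Let $\beta\in C^\infty(M)$ satisfy $0<\beta\le1$ and $N\beta\ge\sigma\beta$, and let $\varrho$ be the distance of the metric $\beta^{-2}\langle\cdot,\cdot\rangle$. For $r>0$ and $D_r=\{\rho(\cdot,D)\le r\}$, define $\Theta$ with
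$$b=\sup_{D_r}|\nn\log\beta|,\qquad k=b^2+\sup_{D_r}\{K+\beta L\beta^{-1}\}.$$
Then, for $T>0$, $0<f\in\B_b(M)$, $y\in D$ and $x\in M$ with $\varrho(x,y)<r$,
$$\D_Tf(x,y)\le\frac{\varrho(x,y)^2}2\,\Theta(T,y)+b^2r^2\log\frac{r^2}{r^2-\varrho(x,y)^2}.$$
\end{thm}

When $\sigma=0$, we may take $\beta=1$ and let $r\downarrow\rho(x,y)$. This gives $\D_Tf(x,y)\le\frac12\rho(x,y)^2\Theta(T,y)$ with the same $k$ and $c$ as in \eqref{old}. Since $W\le\alpha+\min\{v,v^2/(2\alpha)\}$,
\begin{equation}\label{cmp}
\Theta(T,y)\le\frac k{1-\e^{-2kT}}+\min\Big\{\frac c{\psi(y)^2},\ \frac2{1+\e^{2kT}}\cdot\frac{c^2(\e^{2kT}-1)}{2k\,\psi(y)^4}\Big\}.
\end{equation}
Thus $\Theta$ stays bounded as $T\to\infty$, and it is smaller than the constant in \eqref{old} for $k\ge0$. For $k<0$ it is smaller than that constant with the second term doubled, which is the bound reached in the last display of the proof of \cite[Lemma 2.1]{ATW}. By Lemma \ref{L0}, the same comparison applies to the gradient estimate.

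\begin{cor}\label{Cor}
For any $M$ and $Z$ as above and any compact $S\subset M$, there is a constant $C$ such that
\begin{equation}\label{Q}
\D_Tf(x,y)\le\rho(x,y)^2\Big(\frac1{4T}+\frac C{\sqrt T}+C\Big),\qquad T>0,\ x,y\in S,\ 0<f\in\B_b(M).
\end{equation}
The term $C/\sqrt T$ can be dropped for every $S$ if and only if $\pp M$ is convex or empty.
\end{cor}

\begin{proof}
Condition \eqref{C} always holds for some continuous $K$ and $\sigma$. By a partition of unity, there is a smooth $w\ge0$ on $M$ with
\begin{equation}\label{w}
w=0\quad\text{and}\quad Nw\ge1+|\sigma|\quad\text{on }\pp M.
\end{equation}
Take $0\le\psi\in C_0^\infty(M)$, positive on $S$, with $N\psi=0$. Let $D=\{\psi>0\}$ and $r=1+2\e\,\mathrm{diam}\,S$. For $\vv\in(0,1]$, the function $\beta=\exp(-\vv\e^{-w/\vv})$ is admissible in Theorem \ref{T2}. It gives $b\le C$, $k\le C/\vv$, and $\varrho\le\e^\vv\rho\le r/2$ on $S\times S$. By \eqref{cmp}, $\Theta\le\frac1{2T}+k^++c\psi^{-2}$, so
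$$\D_Tf(x,y)\le\e^{2\vv}\rho(x,y)^2\Big(\frac1{4T}+\frac C\vv\Big).$$
Choosing $\vv=\sqrt{T\wedge1}$ proves \eqref{Q}. If $\pp M$ is convex or empty, take $\beta=1$ instead. The converse follows from Section 2.2 and Lemma \ref{L2}(b) with $s=0$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $\hat P_t$ be the Markov semigroup on $\hat M=M\cup\{\dagger\}$, where $\dagger$ is the cemetery. On $M$ we have $\hat P_tF=P_t(F-F(\dagger))+F(\dagger)$ for $F\in\B_b(\hat M)$. For $t>0$ this is a $C^{1,2}$ solution of the Neumann heat equation, and it is smooth where $Z$ is smooth. If $f>0$ is extended by $F(\dagger)=1$, then
$$\D_tf(x,y)=\hat P_t\log F(y)-\log\hat P_tF(x).$$
Since constants do not affect gradients or variances, (3) is equivalent to the same inequality for $\hat P_T$.

For a finite measurable partition $(A_i)$ of $\hat M$, we write $p_i=\hat P_T1_{A_i}$. By the strong maximum principle, each $p_i$ is either strictly positive or identically zero on $M$. We discard the indices of the second kind.

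We begin with the equivalence of (3) and (4). Letting $y\to x$ in (4) gives (3). Conversely, assume (3). By uniform approximation we may suppose that $f$, extended by $f(\dagger)=0$, equals a constant $f_i$ on each $A_i$. For $v\in T_zM$, apply (3) to $\sum_i(vp_i/p_i)(z)1_{A_i}$. We obtain
$$\sum_i\frac{(vp_i)^2}{p_i}(z)\le\frac{|v|^2}{\phi(T,z)^2}.$$
So the map $\xi=(\sqrt{p_i})_i$ into the unit sphere satisfies $|\mathrm d\xi(v)|\le|v|/(2\phi)$, and the angle $\vartheta$ between $\xi(x)$ and $\xi(y)$ is at most $\rho_\phi(x,y)/2$. The vector $a(z)=((f_i-P_Tf(z))\xi_i(z))_i$ is orthogonal to $\xi(z)$ and has norm $\sqrt{\Var_Tf(z)}$. Therefore
$$|P_Tf(y)-P_Tf(x)|\cos\vartheta=|a(x)\cdot\xi(y)-a(y)\cdot\xi(x)|\le(|a(x)|+|a(y)|)\sin\vartheta,$$
which gives (4). The last inequality is the known bound for the Hellinger distance in terms of means and variances \cite{N}.

It remains to prove the cycle $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$.

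\subsection{Proof of (1) implying (2)}

The main step is a gradient--entropy inequality. Local inequalities of this kind were introduced in \cite{ATW09}. What we need is a form that uses exactly the constant in \eqref{R}. Let
$$\eta(s)=\int_0^s\frac{a\dd a}{n(a)}.$$
This is an increasing bijection of $[0,\infty)$, and differentiation shows that $\eta(H_\Lambda')=H_\Lambda$.

\begin{lem}\label{L1}
Assume \eqref{C}, and let $\phi\in\C_T$ with $|\nn\phi|\le\Lambda$. For $F\in\B_b(\hat M)$ with $\inf F>0$,
$$\eta\big(\phi(T,\cdot)|\nn\log\hat P_TF|\big)\le\frac{\hat P_T(F\log F)}{\hat P_TF}-\log\hat P_TF\quad\text{on }M.$$
\end{lem}

\begin{proof}
Let $S$ be the projection of $\mathrm{supp}\,\phi$ to $M$. Suppose first that $Z$ is smooth near $S$. Fix $\delta>0$ and set, for $t\in[0,T]$,
$$g=\log\hat P_{t+\delta}F,\qquad E=\frac{\hat P_{t+\delta}(F\log F)}{\hat P_{t+\delta}F}-g,\qquad q=|\nn g|,\qquad G=\phi q.$$
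Then $E\ge0$ by Jensen's inequality. With $\A=\pp_t-L-2\langle\nn g,\nn\cdot\rangle$, we have $\A E=q^2$ and $NE=0$.

Consider the set $\{G>0\}$, and write $\lambda=|\nn\phi|$. The Bochner formula reads
$$q\A q-|\nn q|^2=\tfrac12\A q^2=-|\mathrm{Hess}\,g|^2-\Ric_Z(\nn g,\nn g).$$
Since $|\nn q|\le|\mathrm{Hess}\,g|$, it yields $\A q\le Kq$. Using $\phi\nn q=\nn G-q\nn\phi$ and \eqref{R}, we get
\begin{align*}
\phi^2\A G&\le G\{\phi(\pp_t-L)\phi+K\phi^2+2\lambda^2\}+2\lambda G^2-2\phi\langle\nn\phi,\nn G\rangle\\
&\le G(1-\lambda^2+2\lambda G)+2\lambda\phi|\nn G|.
\end{align*}
Put $z=(2\Lambda G)^{1/m}$. At the point $G$ we have $\eta'=G(1+z)^{-m}$, $\eta''>0$ and $\eta'/\eta''=G(1+z)$. Hence
\begin{align*}
\phi^2\A\eta(G)&\le\eta'G(1-\lambda^2+2\lambda G)+2\lambda\eta'\phi|\nn G|-\eta''\phi^2|\nn G|^2\\
&\le\eta'G(1-\lambda^2+2\lambda G)+\lambda^2(\eta')^2/\eta''\\
&=\eta'G(1+2\lambda G+\lambda^2z)\le\eta'G(1+z^m+mz)\le G^2.
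\end{align*}
We used $\lambda^2\le m$, and $1+mz+z^m\le(1+z)^m$ for $m\ge2$. As $\phi^2\A E=G^2$, this says that $\A(\eta(G)-E)\le0$ on $\{G>0\}$.

On $\pp M$, the Neumann condition implies $Nq^2=2\II(\nn g,\nn g)\ge-2\sigma q^2$. Thus $NG\ge q(N\phi-\sigma\phi)\ge0$ where $G>0$.

Let $\chi=\e^{-w}$ with $w$ from \eqref{w}, so that $N\chi\le-1$. Choose $A>0$ with $\A(\chi+At)>0$ on $[0,T]\times S$. For $\vv>0$ consider
$$Q=\eta(G)-E-\vv(\chi+At).$$
If $\sup Q>0$, it is attained at a point where $G>0$, and in particular $t>0$. This point is not on $\pp M$, since $NQ\ge\vv$ there. It is not an interior point either, since $\A Q<0$ there. So $Q\le0$. Letting $\vv\downarrow0$ and then $\delta\downarrow0$ proves the lemma in this case.

For general $Z$, choose $Z_j\to Z$ in $C^1$ such that $Z_j$ is smooth near $S$ and equals $Z$ outside a fixed compact set. Let $\theta\in(0,1)$. Since $\phi$ and $\nn\phi$ are bounded, for large $j$ the function $\theta\phi$ satisfies \eqref{R} with $Z_j$ and $K+\|\nn(Z_j-Z)\|_\infty$ in place of $Z$ and $K$. By the Girsanov theorem, the corresponding semigroups, applied to a bounded function, converge uniformly on bounded time intervals. By local parabolic estimates, their gradients at time $T$ converge on $S$. Now let $j\to\infty$ and $\theta\uparrow1$.
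\end{proof}

To prove (2), it suffices by approximation to treat $f$ taking finitely many positive values. Take a partition $(A_i)$ on whose sets the extension of $f$ is constant. Fix $y$ and put
$$J(z)=\sum_ip_i(y)\log\frac{p_i(y)}{p_i(z)}.$$
For given $z$, let $F=p_i(y)/p_i(z)$ on $A_i$, and $F=1$ on the discarded sets. At $z$ we have $\hat P_TF=1$, $\hat P_T(F\log F)=J$ and $\nn\hat P_TF=-\nn J$. So Lemma \ref{L1} gives $\eta(\phi(T,\cdot)|\nn J|)\le J$. Because $\eta(H'_\Lambda)=H_\Lambda$, this means that
$$\phi(T,\cdot)\,|\nn(H_\Lambda^{-1}\circ J)|\le1\quad\text{on }\{J>0\}.$$
Since $J(y)=0$, integration along curves gives $J(x)\le H_\Lambda(\rho_\phi(x,y))$. Finally, $\D_Tf(x,y)\le J(x)$ by Jensen's inequality. This proves (2).

\subsection{Proof of (2) implying (3)}

We use the linearization of \cite[Section 2.2]{ATW}. Let $x\notin\pp M$ and $a>0$. Suppose that
$$\D_Tf(x,y)\le\big(\tfrac a2+o(1)\big)\rho(x,y)^2\quad\text{as }y\to x,$$
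uniformly in $f>0$. Apply this to $1+\vv f$, with $f\in\B_b(M)$ and $y=\exp_x(\vv v)$. The terms of order $\vv^2$ give
$$\langle v,\nn P_Tf(x)\rangle-\tfrac12\Var_Tf(x)\le\tfrac a2|v|^2.$$
Choosing $v=\nn P_Tf(x)/a$, we obtain $|\nn P_Tf|^2(x)\le a\Var_Tf(x)$. Under (2) we may take $a=\phi(T,x)^{-2}$ whenever $\phi(T,x)>0$, since $H_\Lambda(r)\sim r^2/2$. Points of $\pp M$ are covered by continuity.

\subsection{Proof of (3) implying (1)}

The expansions in the following lemma are those of \cite[Section 3]{WDM}, localized as in \cite{ATW}.

\begin{lem}\label{L2}
Suppose that $|\nn P_tf|^2(x)\le a(t)\Var_tf(x)$ for small $t$ and all $f\in C_0^\infty(M)$.
\begin{enumerate}
\item[\rm(a)] If $x\notin\pp M$ and $a(t)=\frac1{2t}+\frac k2+o(1)$, then $\Ric_Z\ge-k$ at $x$.
\item[\rm(b)] If $x\in\pp M$ and $a(t)=\frac1{2t}\big(1+\frac{8s}{3\sqrt\pi}\sqrt t+o(\sqrt t)\big)$, then $\II\ge-s$ at $x$.
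\end{enumerate}
\end{lem}

\begin{proof}
Let $X_0=x$, let $\tau$ be the exit time from a small ball $B$ centred at $x$, and let $l_t$ be the boundary local time. By \cite[Lemmas 2.3 and 3.1]{W14}, $\mathbb P(\tau\le t)=O(\e^{-C/t})$ for some $C>0$, and $\E l_{t\wedge\tau}=2\sqrt{t/\pi}+O(t)$ if $x\in\pp M$.

Take $f\in C_0^\infty(M)$ with $Nf=0$. Since $(\pp_t-L)\Var_tf=2|\nn P_tf|^2$ and $N\Var_tf=0$, It\^o's formula gives
\begin{equation}\label{V}
\Var_tf(x)=2\E\int_0^{t\wedge\tau}|\nn P_{t-r}f|^2(X_r)\dd r+o(t^2).
\end{equation}
We also have $\nn P_tf=\nn f+\int_0^t\nn P_rLf\dd r$. The standard local estimate $|\nn P_rh|\le Cr^{-1/2}\|h\|_\infty$ holds on $\bar B$ for $r\le1$. Hence, for every $h\in C_0^\infty(M)$ with $Nh=0$,
\begin{equation}\label{app}
|\nn P_rLf-\nn h|\le Cr^{-1/2}\|Lf-h\|_\infty+2Cr^{1/2}\|Lh\|_\infty\quad\text{on }\bar B.
\end{equation}

(a) Take $f$ supported in an interior chart, with $\mathrm{Hess}f(x)=0$ and $\nn f(x)$ arbitrary. In \eqref{app}, let $h$ be the mollification of $Lf\in C^1_0$ at scale $\sqrt r$. This shows that $\nn P_rLf\to\nn Lf$ uniformly on $\bar B$. So $|\nn P_tf|^2=|\nn f|^2+2t\langle\nn f,\nn Lf\rangle+o(t)$. By \eqref{V} and the Bochner formula, at $x$,
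$$\Var_tf=2t|\nn P_tf|^2+2t^2\Ric_Z(\nn f,\nn f)+o(t^2).$$
Inserting this into the hypothesis proves (a).

(b) Choosing $h$ uniformly close to $Lf$ in \eqref{app}, we see that $\nn P_tf=\nn f+o(\sqrt t)$ uniformly on $\bar B$. Let $\kappa=\sup_{B\cap\pp M}\II(\nn f,\nn f)$. Since $N|\nn f|^2=2\II(\nn f,\nn f)$,
$$\E|\nn f|^2(X_{r\wedge\tau})\le|\nn f|^2(x)+4\kappa\sqrt{r/\pi}+O(r).$$
By \eqref{V},
$$\Var_tf(x)\le2t\Big(|\nn f|^2(x)+\frac{8\kappa}{3\sqrt\pi}\sqrt t+o(\sqrt t)\Big).$$
The hypothesis now gives $\kappa\ge-s|\nn f|^2(x)$. Shrink $B$ to $x$, and note that $\nn f(x)$ can be any vector in $T_x\pp M$.
\end{proof}

Assume (3). Let $x\notin\pp M$ and $k>K(x)$. Apply Lemma \ref{L0} with $b=0$ on a small interior ball $D=B(x,r)$, with $\psi=r^2-\rho(x,\cdot)^2$. Since $\Theta(t,x)=\frac1{2t}+\frac k2+O(t)$, Lemma \ref{L2}(a) gives $\Ric_Z\ge-k$ at $x$. Hence $\Ric_Z\ge-K$ in the interior, and by continuity on $M$.

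Now let $x\in\pp M$ and $s>\sigma(x)$. We need a reference function with a boundary layer. Choose a bounded neighbourhood $U$ of $x$ such that $\rho_\pp=\rho(\cdot,\pp M)$ is smooth on $\bar U$ and $\sup_{U\cap\pp M}\sigma<s$. For $t>0$ and $r\ge0$, the function
$$Y(t,r)=\int_0^t\frac{t-a}{\sqrt{\pi a}}\,\e^{-r^2/(4a)}\dd a$$
satisfies
$$\pp_tY=\pp_r^2Y,\quad\pp_rY(t,0)=-t,\quad|\pp_rY|\le t,\quad0\le Y\le Y(t,0)=\frac{4t^{3/2}}{3\sqrt\pi}.$$
Put $\Psi=2t-4sY(t,\rho_\pp)-At^2$ on $U$. For $\sqrt\Psi$, the inequalities \eqref{R} read
$$(\pp_t-L)\Psi+\frac{2|\nn\Psi|^2}\Psi+2K\Psi\le2,\qquad N\Psi\ge2\sigma\Psi.$$
Let $t$ be so small that $t\le\Psi\le3t$. The left side of the first inequality is then at most $2-2At+Ct$, with $C$ independent of $A$. Moreover $N\Psi=4st$, while $2\sigma\Psi=4\sigma t+O(t^{3/2})$. So we may fix $A$ large, and then $T$ small, such that $\phi_1=\sqrt\Psi$ satisfies \eqref{R} and has bounded gradient on $(0,T]\times U$.

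Next take $0\le\psi_0\in C_0^\infty(U)$ with $\psi_0(x)=1$ and $N\psi_0=0$. For small $\vv>0$, the function $\phi_2=\vv\psi_0\e^{s\rho_\pp}$ satisfies \eqref{R}. By \eqref{sum}, $\phi=(\phi_1^{-2}+\phi_2^{-2})^{-1/2}$, extended by zero, belongs to $\C_T$. Its restriction to $[0,t]\times M$ belongs to $\C_t$ for $t\le T$, and
$$\phi(t,x)^{-2}=\frac1{2t}\Big(1+\frac{8s}{3\sqrt\pi}\sqrt t+O(t)\Big).$$
Lemma \ref{L2}(b) gives $\II\ge-s$ at $x$. Letting $s\downarrow\sigma(x)$ completes the proof of Theorem \ref{T1}.

\section{Proof of Theorem \ref{T2}}

We use a two-point maximum principle in the style of \cite{AC}, which is an analytic counterpart of the coupling in \cite{ATW}. The boundary is treated by Wang's conformal change (see \cite{W10,W14}).

The metric $\beta^{-2}\langle\cdot,\cdot\rangle$ is complete, since $\varrho\ge\rho$. Its second fundamental form is $\beta^{-1}(\II+N\log\beta)\ge0$. In a complete manifold with convex boundary, any two interior points are joined by a minimal geodesic lying in the interior (see \cite{BCGS}). By passing to limits, any two points are joined by a minimal geodesic in $M$. The first variation formula then shows that, at a boundary point $y\ne x$, the upper derivative of $\varrho(x,\cdot)$ in the direction $N$ is non-positive.

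We may assume $\inf f>0$. Extend $f$ to $F$ by $F(\dagger)=1$, fix $\delta>0$, and set
$$h=\hat P_{t+\delta}\log F,\qquad g=\log\hat P_{t+\delta}F.$$
Then $h\le g$, $(\pp_t-L)h=0$, $(\pp_t-L)g=|\nn g|^2$ and $Nh=Ng=0$. For $a>b^2r^2$ and $0\le s<r$, let
$$\omega(s)=a\log\frac{r^2}{r^2-s^2},\qquad H(t,y,s)=\frac{s^2}2\Theta(t,y)+\omega(s).$$
Note that $\omega''=\omega'/s+(\omega')^2/a$. With $\chi=\e^{-w}$ as before, $\vv\in(0,1)$, and $A>0$ to be chosen, consider
$$\Xi(t,x,y)=h(t,y)-g(t,x)-H(t,y,\varrho(x,y))-\vv\{\chi(x)+\chi(y)+At\}$$
for $0<t\le T$, $y\in D$ and $\varrho(x,y)<r$. We claim that $\Xi\le0$.

Suppose that $\sup\Xi>0$. The points $x,y$ range in the compact set $D_r$. Along a maximizing sequence, $\varrho$ stays away from $r$, because $\omega$ blows up there. It also stays away from $0$, because $h\le g$. Hence $\Theta$ is bounded along the sequence. So the supremum is attained at some $(t,x,y)$ with $t>0$, $y\in D$ and $0<\varrho:=\varrho(x,y)<r$. Neither $x$ nor $y$ lies on $\pp M$. Indeed, since $N\Theta\le0$ and $N\chi\le-1$, moving such a point along $N$ would increase $\Xi$.

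Let $\gamma\subset D_r\setminus\pp M$ be a $\varrho$-minimal geodesic from $y$ to $x$, parametrized by the arc length of the original metric. All geometric quantities below refer to the original metric. Let $e_1,\dots,e_d$ be a parallel orthonormal frame along $\gamma$, and put $e_0=Z(\gamma)$. Denote by $\ell_i(s)$ the length, for $\beta^{-2}\langle\cdot,\cdot\rangle$, of the curve $\exp_\gamma(se_i)$.

For $i\ge1$, the Jacobi equation shows that the speed of this curve is $1-\frac{s^2}2\langle R(\dot\gamma,e_i)e_i,\dot\gamma\rangle+o(s^2)$. For $i=0$ the speed is $1+s\langle\nn_{\dot\gamma}Z,\dot\gamma\rangle+o(s)$. Since $\varrho=\int_\gamma\beta^{-1}$, it follows that
\begin{equation}\label{var}
\begin{aligned}
\ell_0'(0)+\sum_{i=1}^d\ell_i''(0)&=\int_\gamma\{L\beta^{-1}-\beta^{-1}\Ric_Z(\dot\gamma,\dot\gamma)\}\le(k-b^2)\varrho,\\
\Big(\sum_{i=1}^d\ell_i'(0)^2\Big)^{1/2}&\le\int_\gamma|\nn\beta^{-1}|\le b\varrho.
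\end{aligned}
\end{equation}

Evaluate $\Xi$ at the end points of $\exp_\gamma(se_i)$, and replace their distance by $\ell_i(s)$. As $H$ increases in its last variable, the resulting function of $s$ has a local maximum at $0$. So its first derivative vanishes for $i=0$, and its second derivative is non-positive for $i\ge1$. Combining these facts with $\pp_t\Xi\ge0$ and \eqref{var}, we obtain
\begin{equation}\label{max}
\begin{aligned}
0\le{}&-|\nn g(x)|^2-\frac{\varrho^2}2(\pp_t-L)\Theta+2b\varrho^2|\nn\Theta|\\
&+(k-b^2)\varrho H_s+b^2\varrho^2H_{ss}-\vv(A-C).
\end{aligned}
\end{equation}
Here $H_s=\Theta\varrho+\omega'$ and $H_{ss}=\Theta+\omega''$, and $C$ denotes constants independent of $\vv$ and $A$.

Moving $x$ alone along $\gamma$ gives $|\nn g+\vv\nn\chi|(x)\ge H_s/\beta(x)\ge H_s$. Since $\nn g$ is bounded on $[0,T]\times D_r$, this implies
$$|\nn g(x)|^2\ge H_s^2-C\vv.$$
By Lemma \ref{L0} and $b^2\varrho^2\le a$,
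\begin{gather*}
-\frac{\varrho^2}2(\pp_t-L)\Theta+2b\varrho^2|\nn\Theta|\le\varrho^2(\Theta^2-k\Theta),\\
(k-b^2)\varrho H_s+b^2\varrho^2H_{ss}\le k\varrho H_s+(\omega')^2.
\end{gather*}
Substituting these three bounds into \eqref{max} gives
$$0\le(k-2\Theta)\varrho\,\omega'-\vv(A-C).$$
This is impossible for $A>C$, because $2\Theta>k$. Thus $\Xi\le0$. Letting successively $\vv\downarrow0$, $\delta\downarrow0$ and $a\downarrow b^2r^2$ proves Theorem \ref{T2}.

\end{document}
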